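\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bigO}{\mathcal{O}}

\title{Short Hardness Proofs for Hamiltonian Paths\\ with Partial Order Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph on $n$ vertices and a partial order of width $k$ on its vertex set, one can decide in $\bigO(k^2n^k)$ time whether some Hamiltonian path respects the order. Beisegel, Ratajczak, and Scheffler proved that this problem is $\W[1]$-hard for the parameter $k$ and has no $f(k)n^{o(k)}$-time algorithm under the Exponential Time Hypothesis. We give a simpler proof by a direct reduction from Set Cover. The partial order is a disjoint union of chains, the graph is defined by two rules, and each direction of the correctness proof takes one paragraph. The same reduction gives $\W[2]$-hardness, even on interval graphs. Independently, we give a short direct proof of their result that the problem is \NP-complete for complete bipartite graphs and partial orders of height~2.
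\end{abstract}

\section{Introduction}

In many routing and scheduling tasks, some stops may be served only after others. Adding such constraints to the Traveling Salesman Problem, together with a fixed start vertex, gives the Traveling Salesman Problem with Precedence Constraints (TSP-PC). Beisegel, Ratajczak, and Scheffler~\cite{BRS} introduced the corresponding version of the Hamiltonian path problem.

\begin{problem}
Partially Ordered Hamiltonian Path Problem (POHPP)
\begin{description}
\item[Instance:] A graph $G$ and a partial order $\pi$ on $V(G)$.
\item[Question:] Does $\pi$ have a linear extension in which any two consecutive vertices are adjacent in $G$?
\end{description}
\end{problem}

In the MinPOHPP, the edges have costs and a cheapest such path is sought. For $n$ vertices and a partial order of width $k\ge2$, the dynamic program of Colbourn and Pulleyblank~\cite{CP} solves both problems in $\bigO(k^2n^k)$ time. The main theorem of~\cite{BRS} states that this is close to optimal: the (Min)POHPP is $\W[1]$-hard for the parameter $k$, and the Exponential Time Hypothesis (ETH) excludes a running time of $f(k)n^{o(k)}$ for every computable function $f$. Our purpose is to give a simple proof of this theorem.

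\paragraph{Related Work}
The only earlier proof that we know is the original one, a reduction from Multicolored Clique. Its instance is defined by eleven rules for the edges and nine rules for the order, and it is analyzed in six lemmas. The path first selects one vertex of each color, then checks all pairs of selected vertices along a zigzag route, and finally collects the unvisited vertices. Later papers on the POHPP~\cite{BKKRS1,BKKRS2} study parameters of the graph.

Width has also been studied in scheduling. Building on Bodlaender and Fellows~\cite{BF}, van Bevern et al.~\cite{vB} reduced Dominating Set to Shuffle Product, the problem of interleaving given words into a target word. They deduced that two scheduling problems are $\W[2]$-hard for this parameter. Bodlaender and Mallem~\cite{BM} recently showed that Shuffle Product is $\mathsf{XNLP}$-complete. Both proofs for Shuffle Product encode choices as offsets between words, and they repeat a pattern so often that the offsets must be constant during one repetition. Starting from Shuffle Product would move the work into these proofs, so we do not use them.

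It is also shown in~\cite{BRS} that the POHPP is \NP-complete for complete bipartite graphs and partial orders of height~2. That proof relies on the \NP-completeness of permuting a matrix into triangular form, due to Fertin et al.~\cite{FRV} and Gerbner et al.~\cite{GKPP}.

\paragraph{Our Contribution}
In Section~\ref{sec:width}, we prove the main theorem of~\cite{BRS} by a reduction from Set Cover. We keep two ideas from~\cite{BRS}: a choice is made by advancing along a chain of separated blocks, and spare vertices allow the path to pass the blocks that are not chosen. Listing all candidates of a covering problem in several identical chains is as in~\cite{vB}.

What is new is the way in which the choice is checked. We label vertices by integers and join them if their labels differ by at most one. A path through such vertices from label $0$ to label $m+1$ meets each of the labels $1,\dots,m$, and this is already the covering condition. The chains need not move in step, so we need no gadgets for pairs and no precedence constraints between different chains. The conclusion is also stronger: we obtain $\W[2]$-hardness, for interval graphs and disjoint unions of chains.

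Section~\ref{sec:height} is a separate addition. It derives the result for height~2 directly from Clique, without the theorem on triangular matrices.

\section{Preliminaries}

\subsection{Partial Orders and Graphs}
We write $[m]=\{1,\dots,m\}$. A \emph{chain} of a partial order is a set of pairwise comparable elements. The \emph{height} is the largest size of a chain, and the \emph{width} is the largest number of pairwise incomparable elements. In a \emph{disjoint union of chains}, elements of different chains are incomparable, so the width is the number of chains. A partial order on $A\mathbin{\dot\cup}B$ is \emph{oriented from $A$ to $B$} if $u\prec v$ implies $u\in A$ and $v\in B$.

Graphs are finite, simple and undirected, and paths are written as sequences of vertices. A Hamiltonian path \emph{extends} $\pi$ if it visits $u$ before $v$ whenever $u\prec v$ in $\pi$. A vertex is \emph{universal} if it is adjacent to all other vertices. An \emph{interval graph} is the intersection graph of a family of closed real intervals.

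\subsection{Set Cover}

\begin{problem}
Set Cover
\begin{description}
\item[Instance:] Non-empty sets $S_1,\dots,S_q\subseteq[m]$ and an integer $\ell\in[q]$.
\item[Question:] Are there $p_1,\dots,p_\ell\in[q]$, not necessarily distinct, with $S_{p_1}\cup\dots\cup S_{p_\ell}=[m]$?
\end{description}
\end{problem}

The proof of the main theorem uses only the following textbook result.

\begin{theorem}[see Cygan et al.~{\cite[Chapters~13 and~14]{Cygan}}]\label{thm:sc}
Set Cover parameterized by $\ell$ is $\W[2]$-hard, and hence $\W[1]$-hard. Under the ETH, there is no computable function $f$ for which it can be solved in $f(\ell)(q+m)^{o(\ell)}$ time.
\end{theorem}

No work is concealed by this change of starting point. The $\W[1]$-hardness and the ETH bound follow from those of Multicolored Clique, which are the facts used in~\cite{BRS}, by the following standard reduction. Given a graph colored with $\ell$ colors, let the universe consist of the colors and of all non-adjacent pairs of differently colored vertices. The set of a vertex $w$ contains the color of $w$ and every such pair in which another vertex of that color occurs. To cover the colors with $\ell$ sets, one has to pick one vertex of each color. A pair then stays uncovered exactly if both of its vertices are picked. Thus, covers correspond to multicolored cliques.

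\section{Partial Orders of Bounded Width}\label{sec:width}

Let $S_1,\dots,S_q\subseteq[m]$ and $\ell$ be an instance of Set Cover. We define a graph $G$ and a partial order $\pi$ on $V(G)$. The order $\pi$ is the disjoint union of the following $\ell+1$ chains.
\begin{itemize}
\item There are $\ell$ chains $W^1,\dots,W^\ell$ of labeled vertices. In each of them, the labels from the least to the greatest vertex are
\[
0,\ S_1,\ 0,\ S_2,\ \dots,\ 0,\ S_q,
\]
where $S_p$ stands for the list of its elements in increasing order. The vertices of $W^i$ that spell $S_p$ form the \emph{block} $U^i_p$. Let $N$ be the total number of vertices in these chains.
\item There is one further chain
\[
x_1\prec\dots\prec x_N\prec s\prec t\prec y_1\prec\dots\prec y_N.
\]
Here $s$ has label $0$, $t$ has label $m+1$, and the other vertices have no label.
\end{itemize}
The edges of $G$ are given by two rules.
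\begin{itemize}
\item[(E1)] The vertices $x_1,\dots,x_N,y_1,\dots,y_N$ are universal.
\item[(E2)] Two labeled vertices are adjacent if and only if their labels differ by at most one.
\end{itemize}

\begin{lemma}\label{lem:forward}
If $\ell$ of the sets cover $[m]$, then $G$ has a Hamiltonian path that extends $\pi$.
\end{lemma}

\begin{proof}
Let $S_{p_1}\cup\dots\cup S_{p_\ell}=[m]$. Let $L^i$ and $R^i$ be the parts of $W^i$ before and after the block $U^i_{p_i}$, and let $M$ list the vertices of $U^1_{p_1}\cup\dots\cup U^\ell_{p_\ell}$ by non-decreasing label. The sequence
\[
L^1,\dots,L^\ell,\ s,\ M,\ t,\ R^1,\dots,R^\ell
\]
contains every labeled vertex once. It respects each chain $W^i$, since labels strictly increase within a block. Its part $s,M,t$ is a path by (E2), since the labels there are sorted and take all values $0,\dots,m+1$. There are at most $N$ vertices before $s$, so we can insert $x_1,\dots,x_N$, in this order and all before $s$, with at least one directly after each of these vertices. Likewise, we insert $y_1,\dots,y_N$ after $t$, with at least one directly before each vertex of $R^1,\dots,R^\ell$. The result is a linear extension of $\pi$, and it is a path by (E1).
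\end{proof}

\begin{lemma}\label{lem:backward}
If $G$ has a Hamiltonian path that extends $\pi$, then $\ell$ of the sets cover $[m]$.
\end{lemma}

\begin{proof}
The path visits all $x_j$ before $s$, $s$ before $t$, and all $y_j$ after $t$. Hence, its part from $s$ to $t$ contains only labeled vertices. Let $Q$ be the subpath from the last vertex with label $0$ in this part to $t$. No inner vertex of $Q$ has label $0$, so every inner vertex lies in a block. The labels along $Q$ go from $0$ to $m+1$ in steps of at most one, by (E2). Therefore, every element of $[m]$ occurs as a label in a block that meets $Q$. Moreover, $Q$ meets at most one block of each $W^i$, because $\pi$ forces a vertex with label $0$ between any two vertices from different blocks of $W^i$. Thus, at most $\ell$ blocks meet $Q$, and their sets cover $[m]$.
\end{proof}

The two lemmas give the main theorem.

\begin{theorem}\label{thm:main}
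Parameterized by the width $k$ of the partial order, the POHPP and the MinPOHPP are $\W[2]$-hard, and hence $\W[1]$-hard. Under the ETH, neither can be solved in $f(k)n^{o(k)}$ time for any computable function $f$. This holds even if the graph is a connected interval graph and the partial order is a disjoint union of chains.
\end{theorem}

\begin{proof}
The graph $G$ has $n=3N+2$ vertices, where $N\le\ell q(m+1)\le q^2(m+1)$, and $(G,\pi)$ can be built in polynomial time. The width of $\pi$ is $k=\ell+1$. By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, this is a parameterized reduction from Set Cover, and an $f(k)n^{o(k)}$-time algorithm for the POHPP would solve Set Cover in $f(\ell+1)(q+m)^{o(\ell)}$ time. Both claims now follow from Theorem~\ref{thm:sc}. For the MinPOHPP, give every edge cost $0$.

The graph $G$ is connected by (E1). To see that it is an interval graph, represent each vertex with label $a$ by $[a,a+1]$ and each unlabeled vertex by $[0,m+2]$.
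\end{proof}

As in~\cite{BRS}, the result carries over to tours.

\begin{corollary}
Parameterized by the width $k$, the TSP-PC is $\W[2]$-hard and, under the ETH, cannot be solved in $f(k)n^{o(k)}$ time for any computable function $f$. This holds even if all costs are $1$ or $2$.
\end{corollary}

\begin{proof}
Add a universal start vertex to $G$ and make it the least element of $\pi$. The width does not change. Give cost $1$ to adjacent pairs and cost $2$ to all other pairs. The feasible tours of cost $n+1$ correspond to the Hamiltonian paths of $G$ that extend $\pi$.
\end{proof}

\section{Partial Orders of Height Two}\label{sec:height}

We turn to the other hardness theorem of~\cite{BRS}. A path in a bipartite graph alternates between the sides $A$ and $B$, so each vertex of $A$ has to be paid for with an available vertex of $B$. This budget view also underlies~\cite{GKPP}. We encode Clique by letting vertices precede their edges, as in the scheduling reduction of Lenstra and Rinnooy Kan~\cite{LRK}. In the spirit of classical reductions for linear layout problems, we superimpose a weighted complete graph to fix the position at which the budget is tightest.

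\begin{theorem}
The POHPP is \NP-complete on complete bipartite graphs with sides $A$ and $B$ of equal size, even if the partial order is oriented from $A$ to $B$.
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. We reduce from the \NP-complete problem of deciding whether a graph $H$ has a clique of size $k\ge2$~\cite{Karp}. By adding isolated vertices, we may assume that $H$ has $h\ge2k+1$ vertices. The sides $A$ and $B$ consist of the following disjoint sets.
\begin{itemize}
\item For every vertex $v$ of $H$, the side $A$ contains a set $A_v$ of size $k^2$.
\item For every pair $\{u,v\}$ of distinct vertices, the side $B$ contains a set $B_{uv}$. Its size is $k+1$ if $uv\in E(H)$, and $k$ otherwise.
\item The side $B$ contains a set $B_0$ of size $c=(k+1)k^2-1-(k+1)\binom k2>0$.
\item The side $A$ contains a set $A_0$ whose size makes $|A|=|B|$. This is possible because $|B|\ge k\binom h2\ge hk^2$.
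\end{itemize}
In $\pi$, every element of $A_u\cup A_v$ precedes every element of $B_{uv}$, and there are no other constraints. For $X\subseteq V(H)$, let $\beta(X)$ be the total size of the sets $B_{uv}$ with $\{u,v\}\subseteq X$.

Suppose that a Hamiltonian path extends $\pi$. Take its shortest prefix that contains $k+1$ of the sets $A_v$ entirely, and let $X$ consist of the $k$ vertices of $H$ whose sets are completed first. The prefix has at least $(k+1)k^2$ vertices in $A$, and hence at least $(k+1)k^2-1$ vertices in $B$. By $\pi$, each of the latter lies in $B_0$ or in some $B_{uv}$ with $\{u,v\}\subseteq X$. Thus $c+\beta(X)\ge(k+1)k^2-1$, that is, $\beta(X)\ge(k+1)\binom k2$. So $X$ is a clique.

Conversely, let $v_1,\dots,v_h$ be an ordering of $V(H)$ that begins with a clique of size $k$. For $0\le j\le h$, put
\[
X_j=\{v_1,\dots,v_j\}\qquad\text{and}\qquad d_j=c+\beta(X_j)+1-(j+1)k^2.
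\]
Then $d_k=0$ and $kj-k^2\le d_{j+1}-d_j\le(k+1)j-k^2$. This difference is negative for $j<k$ and non-negative for $j\ge k$, so $d_j\ge0$ for all $j$. List $A$ as $a_1,a_2,\dots$ in the order $A_{v_1},\dots,A_{v_h},A_0$. List $B$ as $b_1,b_2,\dots$, starting with $B_0$ and continuing with the sets $B_{v_iv_{j+1}}$, $i\le j$, by non-decreasing $j$. An element of $B_{v_iv_{j+1}}$ has index at least $c+\beta(X_j)+1\ge(j+1)k^2$, while its predecessors have index at most $(j+1)k^2$. Hence, the Hamiltonian path $a_1,b_1,a_2,b_2,\dots$ extends $\pi$.
\end{proof}

\section{Further Research}

The graphs in Theorem~\ref{thm:main} are unit interval graphs together with universal vertices. One may ask whether an equally short reduction can dispense with the universal vertices. The partial orders in Section~\ref{sec:height} have large width, and it would be interesting to have a direct reduction that keeps the width small on complete bipartite graphs. Finally, the ETH determines the optimal exponent for width $k$ only up to a constant factor. Does a stronger hypothesis exclude running time $\bigO(n^{k-\varepsilon})$ for every fixed $k\ge3$ and $\varepsilon>0$?

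\end{document}
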